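\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsmath,amsthm,amsfonts}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diver}{div}
\newcommand{\lam}{\lambda}
\newcommand{\olam}{\overline{\lambda}}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\scal}[1]{\langle #1\rangle}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Commutators, a One-Sided Sum Rule, and Weyl-Sharp Universal
Estimates for Eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The trace identities of Levitin and Parnovski imply universal bounds for
high Dirichlet eigenvalues in terms of low ones. These bounds have the right
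order of growth, but their constants exceed those of Weyl's law. We obtain
the optimal constants in every dimension $n\ge2$. In particular, the means
of the first $k$ and the first $m$ eigenvalues satisfy
$\olam_k\le(k/m)^{2/n}\olam_m$ once $k/m$ exceeds a number depending only
on $n$. For $n\le4$ this number can be taken to be $3^{n/2}$; the proof
adds a one-sided sum rule to the trace identities. For $n\ge4$ the same rule
extends Yang's inequality to all larger values of the spectral parameter,
and the Levitin--Parnovski inequality from $n$ to $\max(m,n)$ eigenvalues.
\end{abstract}

\section{Introduction}

Universal estimates for the eigenvalues $\lam_1\le\lam_2\le\dots$ of the
Dirichlet Laplacian in a bounded open set $\Om\subset\R^n$ go back to 1956,
when Payne, P\'olya and Weinberger \cite{PaPoWe} found the planar case of
\begin{equation}\label{eq:PPW}
\lam_{m+1}-\lam_m\le\frac4n\,\olam_m,\qquad
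\olam_m:=\frac1m\sum_{j=1}^m\lam_j.\tag{PPW}
\end{equation}
A stronger statement is due to Yang \cite{Ya}. In the form given by Harrell
and Stubbe \cite{HaSt} it reads
\begin{equation}\label{eq:Y}
\sum_{j=1}^m(z-\lam_j)\Bigl(z-\Bigl(1+\frac4n\Bigr)\lam_j\Bigr)\le0,
\qquad \lam_m\le z\le\lam_{m+1}.\tag{Y}
\end{equation}

Levitin and Parnovski \cite{LePa} derived both inequalities from the abstract
trace identity
\begin{equation}\label{eq:trace}
\sum_k\frac{|\scal{[H,G]\phi_j,\phi_k}|^2}{\lam_k-\lam_j}
=-\frac12\scal{[[H,G],G]\phi_j,\phi_j},
\end{equation}
in which $H$ and $G$ are self-adjoint and $\phi_j$ are the eigenvectors
of $H$. The identity also gave them a bound for a block of eigenvalues,
\begin{equation}\label{eq:LP}
\frac1n\sum_{l=1}^n\lam_{m+l}\le\Bigl(1+\frac4n\Bigr)\lam_m.\tag{LP}
\end{equation}
The best constant in \eqref{eq:LP} has recently been found for $m=1$
\cite{ChYa2,HSZZ2}, and so has the best bound for $\lam_{m+1}/\lam_m$ in the
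plane \cite{HSZZ1}.

For eigenvalues that are far apart one iterates \eqref{eq:Y}. That inequality
says exactly that $z^{-2-n/2}\sum_j(z-\lam_j)_+^2$ is non-decreasing.
Following work of Cheng and Yang \cite{ChYa}, Harrell and Hermi \cite{HaHe}
deduced that
\begin{align}
\olam_k&\le2\Bigl(\frac{n+4}{2n+4}\Bigr)^{1+2/n}
\Bigl(\frac km\Bigr)^{2/n}\olam_m,&& k\ge\frac{2n+4}{n+4}\,m,
\label{eq:HH1}\tag{HH-1}\\
\lam_{k+1}&\le\Bigl(1+\frac4n\Bigr)\Bigl(\frac km\Bigr)^{2/n}\olam_m,
&& k\ge m.\label{eq:HH2}\tag{HH-2}
\end{align}
Better constants are available for $m=1$, see \cite{ChYa,He}. As far as we
know, these are the best constants valid for all $m$, even when $k/m$ is
large. In the plane they equal $9/8$ and $3$, whereas Weyl's law suggests
$1$ and $2$.

Our first main result gives the Weyl constants in all dimensions. Put
\[
R(z)=\sum_j(z-\lam_j)_+,\qquad \kappa_n=32n(15n+1)^2,\qquad
\tau_n=\begin{cases}3,&n=2,3,4,\\ \kappa_n,&n\ge5.\end{cases}
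\]

\begin{thm}\label{th:intro1}
Let $\Om\subset\R^n$, $n\ge2$, be a bounded open set. Then
\begin{align}
R(\tau z)&\ge\tau^{1+n/2}R(z)&&\text{for }z>0,\ \tau\ge\tau_n,
\label{eq:riesz}\\
\olam_k&\le\Bigl(\frac km\Bigr)^{2/n}\olam_m&&\text{for }k\ge\tau_n^{n/2}m,
\label{eq:means}\\
\lam_k&\le\Bigl(1+\frac2n\Bigr)
\Bigl(\Bigl(\frac km\Bigr)^{2/n}+\kappa_n\Bigr)\olam_m
&&\text{for all }k,m.\label{eq:indiv}
\end{align}
For no $\Om$ can the constant $1$ in \eqref{eq:means}, or the factor
$1+2/n$ in \eqref{eq:indiv}, be lowered.
\end{thm}

Thus, at separated energies, the monotonicity expressed by \eqref{eq:Y} holds
for the first Riesz mean and not just for the second. In the plane, for
instance,
\[
\lam_{m+1}+\dots+\lam_{3m}\le8\,(\lam_1+\dots+\lam_m)
\]
for every $m$, and $8$ is optimal. Letting $k\to\infty$ in \eqref{eq:means}
gives the Berezin--Li--Yau inequality \cite{Be,LiYa} with its sharp constant.
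The analogue of \eqref{eq:riesz} for the counting function would, in the same
way, imply P\'olya's conjecture.

The identity \eqref{eq:trace} alone cannot prove Theorem~\ref{th:intro1}: it
holds for magnetic Laplacians, for which \eqref{eq:means} fails
(Example~\ref{ex:magnetic}). We use two further tools. The first is a
one-sided sum rule, whose planar case is due to Speciel \cite{Sp}. It gives
the value $\tau_n=3$. The second is a volume-free version of the
Berezin--Li--Yau argument, which works in every dimension.

Our second main result is another consequence of the one-sided sum rule. It
contains \eqref{eq:Y} and extends \eqref{eq:LP}.

\begin{thm}\label{th:intro2}
Let $\Om\subset\R^n$, $n\ge4$, be a bounded open set. For all $m\ge1$ and all
$z\ge\lam_m$,
\begin{equation}\label{eq:Yext}
\sum_{j=1}^m(z-\lam_j)\Bigl(z-\Bigl(1+\frac4n\Bigr)\lam_j\Bigr)
\le\frac{4\lam_m}n\sum_{k>m}(z-\lam_k)_+.
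\end{equation}
Moreover,
\begin{equation}\label{eq:LPext}
\frac1N\sum_{l=1}^N\lam_{m+l}\le\Bigl(1+\frac4n\Bigr)\lam_m
\qquad\text{for }1\le N\le\max(m,n).
\end{equation}
\end{thm}

For comparison, \eqref{eq:HH1} gives such a bound, with $\olam_m$ in place of
$\lam_m$, for blocks of length about $nm/(n+4)$.

We have not found the optimal range of $k/m$ in \eqref{eq:means}. Some
restriction is necessary: in the plane the best threshold lies between $1.53$
and $3$ (Example~\ref{ex:sharp}). We expect that a threshold independent of
$n$ suffices, but we have not proved this. The constants $\kappa_n$ are
certainly far too large.

\section{Statements for an Abstract Operator}

Throughout this Section, $H$ is a self-adjoint operator with eigenvalues
$0<\lam_1\le\lam_2\le\dots\to\infty$ and an orthonormal basis of eigenvectors
$\phi_j$. The operators $G_1,\dots,G_n$ are bounded and self-adjoint, and
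$G_l\phi_j$ lies in the domain of $H$ for all $l,j$. We assume that
\begin{gather}
\sum_l\scal{[H,G_l]\phi_j,G_l\phi_j}=n,\qquad
\sum_l\|[H,G_l]\phi_j\|^2\le4\lam_j,\label{eq:H12}\\
\Bigl\|\sum_l[H,G_l]v_l\Bigr\|^2\le4\sum_l\scal{Hv_l,v_l}\label{eq:H3}
\end{gather}
for all $j$ and all finite linear combinations $v_1,\dots,v_n$ of
eigenvectors. Conditions \eqref{eq:H12} are the ones that lead to
\eqref{eq:Y} in \cite{HaSt,LePa}. Condition \eqref{eq:H3} is the additional
one.

Write
\[
d_{jk}=(\lam_k-\lam_j)\sum_l|\scal{G_l\phi_j,\phi_k}|^2.
\]
Then $d_{kj}=-d_{jk}$, and $d_{jk}\ge0$ for $j<k$. Since
$\scal{[H,G_l]\phi_j,\phi_k}=(\lam_k-\lam_j)\scal{G_l\phi_j,\phi_k}$,
Parseval's equality and \eqref{eq:H12} give the sum rules of
\cite[Theorem~2.2]{LePa} in the form
\begin{equation}\label{eq:rules}
\sum_kd_{jk}=n,\qquad \sum_k(\lam_k-\lam_j)\,d_{jk}\le4\lam_j.
\end{equation}
Both series converge absolutely. We begin by adding a third rule.

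\begin{lem}\label{lem:third}
For every $j$,
\begin{equation}\label{eq:third}
\sum_k\frac{\lam_k-\lam_j}{\lam_k}\,d_{jk}
=\sum_{k,l}\frac{|\scal{[H,G_l]\phi_j,\phi_k}|^2}{\lam_k}\le4.
\end{equation}
\end{lem}

\begin{proof}
Let $\Sigma$ be the sum over $k\le K$, and put
$v_l=\sum_{k\le K}\lam_k^{-1}\scal{[H,G_l]\phi_j,\phi_k}\phi_k$. Then
$\sum_l\scal{Hv_l,v_l}=\Sigma$. The commutators are skew-symmetric on the
span of the eigenvectors, so \eqref{eq:H3} gives
\[
\Sigma=\sum_l\scal{[H,G_l]\phi_j,v_l}
=-\Bigl\langle\phi_j,\sum_l[H,G_l]v_l\Bigr\rangle\le2\sqrt\Sigma.
\]
Hence $\Sigma\le4$ for every $K$.
\end{proof}

The three rules combine into one trace inequality.

\begin{thm}\label{th:master}
Let $A_j,B_j,C_j$ be real sequences with finitely many non-zero terms, such
that $C_j\ge0$ and $B_j+C_j\le0$. Put
\[
\Psi_{jk}=A_j+B_j(\lam_k-\lam_j)+C_j\frac{(\lam_k-\lam_j)^2}{\lam_k}.
\]
Then
\begin{equation}\label{eq:master}
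\sum_j(nA_j+4\lam_jB_j)\le\sum_{j<k}(\Psi_{jk}-\Psi_{kj})\,d_{jk}.
\end{equation}
In particular, the left-hand side is non-positive if $\Psi_{jk}\le\Psi_{kj}$
for all $j<k$.
\end{thm}

\begin{rem}
The choice $A_j=(z-\lam_j)_+^2$, $B_j=-(z-\lam_j)_+$, $C_j=0$ gives
\eqref{eq:Y}; this is the skew-symmetry argument of \cite{HaSt,LePa}. The
coefficients $C_j$ do not occur on the left of \eqref{eq:master}, so we are
free to use them to improve the right-hand side.
\end{rem}

\begin{rem}
For the planar Dirichlet Laplacian, \eqref{eq:third} is equivalent to
Speciel's inequality $\sum_k(\lam_j^{-1}+\lam_k^{-1})d_{jk}\ge0$. In
\cite{Sp} it is used to bound eigenvalues from below in terms of the area.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{th:master}]
We have
\[
\Psi_{jk}=A_j+(B_j+C_j)(\lam_k-\lam_j)-C_j\lam_j\frac{\lam_k-\lam_j}{\lam_k}.
\]
By \eqref{eq:rules}, \eqref{eq:third} and the sign conditions,
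\[
\sum_k\Psi_{jk}d_{jk}\ge nA_j+4\lam_j(B_j+C_j)-4\lam_jC_j=nA_j+4\lam_jB_j.
\]
Sum over $j$. The double series converges absolutely, and pairing $(j,k)$
with $(k,j)$ gives \eqref{eq:master}.
\end{proof}

Our first application is the abstract form of Theorem~\ref{th:intro2}.

\begin{cor}\label{cor:yang}
For all $m\ge1$ and $z\ge\lam_m$,
\begin{equation}\label{eq:yangabs}
\sum_{j=1}^m(z-\lam_j)\bigl(nz-(n+4)\lam_j\bigr)
\le\lam_m\sum_{k>m}(z-\lam_k)_+\Bigl(n-(n-4)\frac z{\lam_k}\Bigr).
\end{equation}
If $n\ge4$, then \eqref{eq:Yext} holds, and so does \eqref{eq:LPext} for
$N\le m$.
\end{cor}

\begin{proof}
For $j\le m$ take
\[
A_j=\frac{(z-\lam_j)^2}{\lam_m},\qquad B_j=-\frac{z-\lam_j}{\lam_m},\qquad
C_j=0,
\]
and for $j>m$ take
\[
A_j=\frac{(z-\lam_j)_+^2}{\lam_j},\qquad
C_j=-B_j=\frac{z(z-\lam_j)_+}{\lam_j^2}.
\]
Then $\Psi_{jk}=(z-\lam_j)_+(z-\lam_k)\,\gamma_{jk}$, where
$\gamma_{jk}=1/\lam_m$ for $j\le m$ and $\gamma_{jk}=1/\lam_k$ for $j>m$.

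Let $j<k$. If $\lam_k\ge z$, then $\Psi_{jk}\le0=\Psi_{kj}$. If $\lam_k<z$,
then $\Psi_{jk}\le\Psi_{kj}$ because $\gamma_{jk}\le\gamma_{kj}$: the two are
equal for $k\le m$, and $\gamma_{jk}\le1/\lam_j=\gamma_{kj}$ for $k>m$.
Theorem~\ref{th:master} now gives \eqref{eq:yangabs}.

Let $n\ge4$. The last bracket in \eqref{eq:yangabs} is at most $4$ when
$\lam_k<z$, which proves \eqref{eq:Yext}. Since the eigenvalues increase, it
suffices to prove \eqref{eq:LPext} for $N=m$. Put $z=\lam_{2m}$ and
$\mu=(1+4/n)\lam_m$. If $z\le\mu$ there is nothing to prove. Otherwise each
term on the left of \eqref{eq:Yext} is at least $(4\lam_m/n)(z-\mu)$.
Therefore $m(z-\mu)\le\sum_{l=1}^m(z-\lam_{m+l})$, as required.
\end{proof}

In the second application the coefficients are chosen so that no loss occurs
in the Weyl limit.

\begin{cor}\label{cor:riesz}
If $n\in\{2,3,4\}$, then $R(\tau z)\ge\tau^{1+n/2}R(z)$ for all $z>0$ and
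$\tau\ge3$.
\end{cor}

\begin{proof}
Replacing $H$ by $H/z$ and $G_l$ by $\sqrt z\,G_l$ preserves \eqref{eq:H12}
and \eqref{eq:H3}, so we may take $z=1$. Write $q=n/2\in[1,2]$ and
$\sigma=1/\tau\le1/3$. Let $\varphi(t)=t^{-q-2}$ for $1<t<\tau$ and
$\varphi(t)=0$ otherwise. Let
\[
c(s)=\frac{q+2}{12}\int_\sigma^sr^{q-1}\,dr\quad\text{for }\sigma\le s\le1,
\qquad c(s)=0\quad\text{otherwise}.
\]
We take for $A_j,B_j,C_j$ the values at $t=\lam_j$ of
\[
A(t)=\int_t^\infty(r-t)\varphi(r)\,dr,\qquad B(t)=\tfrac12A'(t),\qquad
C(t)=\frac{c(1/t)}t.
\]

The function $nA+4tB=2(qA+tA')$ vanishes for $t\ge\tau$. Its distributional
second derivative is
$2((q+2)\varphi+t\varphi')=2(\delta_1-\tau^{-q-1}\delta_\tau)$. Hence
\[
nA(t)+4tB(t)=2(1-t)_+-2\tau^{-q-1}(\tau-t)_+,
\]
and the left-hand side of \eqref{eq:master} equals
$2R(1)-2\tau^{-q-1}R(\tau)$. It remains to check the hypotheses of
Theorem~\ref{th:master}.

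The mean of $r$ over $[\sigma,s]$ with weight $r^{q-1}$ is at least its mean
over $[0,s]$, which is $qs/(q+1)$. Also $q/(q+1)\ge(q+2)/6$ for $1\le q\le2$.
Consequently
\begin{equation}\label{eq:star}
s\,c(s)\le\frac12\int_\sigma^sr^q\,dr,\qquad\sigma\le s\le1.
\end{equation}
With $s=1/t$ this says that $B+C\le0$ on $[1,\tau]$. Elsewhere $C=0$ and
$B\le0$.

Now let $\alpha=\lam_j<\beta=\lam_k$, and put $a=1/\alpha$, $b=1/\beta$. An
integration by parts gives
\[
\Psi_{kj}-\Psi_{jk}=\frac{(\beta-\alpha)^2}{\alpha\beta}\bigl(c(b)-c(a)\bigr)
+\int_\alpha^\beta\Bigl(\frac{\alpha+\beta}2-t\Bigr)\varphi(t)\,dt.
\]
After the substitution $t=1/s$ this becomes $J/(ab)$, where
\[
J=(a-b)^2\bigl(c(b)-c(a)\bigr)
+\int_{[b,a]\cap[\sigma,1]}\Bigl(\frac{a+b}2\,s-ab\Bigr)s^{q-1}\,ds.
\]
We show that $J\ge0$ for all $0<b<a$. If $[b,a]$ does not meet $[\sigma,1]$,
then $J=0$. Four cases remain.

\emph{Case 1: $\sigma\le b<a\le1$.} The derivative of $(a-s)(s-b)s^q$ has
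integral zero over $[b,a]$. Using this, we obtain
\[
J=\frac{q+2}2\int_b^a\Bigl((a-s)(s-b)-\frac{(a-b)^2}6\Bigr)s^{q-1}\,ds.
\]
The quadratic in brackets is orthogonal to affine functions on $[b,a]$. It is
positive between its two zeros and negative outside them. Subtract from the
concave function $s^{q-1}$ the affine function that agrees with it at these
zeros. The integrand becomes non-negative, so $J\ge0$.

\emph{Case 2: $b<\sigma\le a\le1$.} For fixed $a$, the expression $J$ is a
concave quadratic in $b\in[0,\sigma]$. It is non-negative at $b=\sigma$ by
Case~1, and at $b=0$ by \eqref{eq:star}.

In the last two cases we use Chebyshev's integral inequality. The factor
$\frac{a+b}2s-ab$ is affine and increasing, and $s^{q-1}$ is non-decreasing.
So the integral in $J$ can only decrease if this factor is replaced by its
value at the midpoint of the interval of integration.

\emph{Case 3: $b<\sigma$, $a>1$.} Here $c(a)=c(b)=0$. The midpoint value is
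$\frac14(a+b)(1+\sigma)-ab\ge\frac14a(1-3\sigma)\ge0$.

\emph{Case 4: $\sigma\le b\le1<a$.} With $X=a-b$ we get
\[
J\ge c(b)X^2+D\int_b^1s^{q-1}\,ds,\qquad
D=\frac{b(1-b)}2-\frac{3b-1}4\,X.
\]
We may assume that $D<0$. Then $b>1/3$ and $J\ge c(b)X^2+(1-b)D$. This
quadratic in $X$ has non-positive discriminant provided that
\begin{equation}\label{eq:disc}
c(b)\ge\frac{(3b-1)^2}{32\,b}.
\end{equation}
If $q=1$, then $c(b)\ge(3b-1)/12$, and \eqref{eq:disc} follows from
$8b\ge3(3b-1)$. If $q=3/2$ or $q=2$, then $(q+2)r^{q-1}\ge7r/2$ for $r\le1$,
so $c(b)\ge7(3b-1)(3b+1)/432$. In this case \eqref{eq:disc} follows from
$42b^2-67b+27\ge0$, which holds because $67^2<4\cdot42\cdot27$.
\end{proof}

\section{Statements for a Schr\"odinger Operator}

The concavity used in Case~1 above is lost for $n\ge5$. To reach all
dimensions we compare two energies by means of a single function, which
replaces the characteristic function of $\Om$ in the semiclassical bounds.

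In this Section $n\ge2$, and $H=-\Delta+V$ has Dirichlet boundary conditions
in a bounded open set $\Om\subset\R^n$, with $0\le V\in L^\infty(\Om)$. Its
quadratic form is $h[u]=\int(|\nabla u|^2+V|u|^2)$. The eigenfunctions
$\phi_j$ are taken real, and all functions are extended by zero. We write
\[
p=1+\frac n2,\qquad L=(2\pi)^{-n}\int(1-|\xi|^2)_+\,d\xi,\qquad
\eta=\frac1{4(15n+1)}.
\]
Thus $(2\pi)^{-n}|\{|\xi|^2\le E\}|=pLE^{n/2}$ and $\kappa_n=2n/\eta^2$.

\begin{thm}\label{th:upper}
For every $z>0$ there is $v\in H^1_0(\Om)$ with $0\le v\le1$ such that
\begin{equation}\label{eq:upper}
R(z)\le Lz^p\Bigl(\|v\|^2-\frac{\eta^2}z\,h[v]\Bigr).
\end{equation}
\end{thm}

\begin{rem}
For $V=0$ the Berezin--Li--Yau inequality is $R(z)\le Lz^p|\Om|$. The point
of \eqref{eq:upper} is the negative term. The proof combines Bessel's
inequality, used as in \cite{LiYa}, with the gradient inequality for
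densities of \cite{HO} and a splitting of frequencies like that of \cite{Ru}.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
After a dilation, $z=1$. If $\lam_1\ge1$, take $v=0$. Otherwise let $\Phi$ be
the vector function whose components are the $\phi_j$ with $\lam_j<1$, and
let $P$ be the orthogonal projection onto their span. Put
$y=|\Phi|/\sqrt L\in H^1_0(\Om)$ and
\[
U_0=\{y\le\eta\},\qquad U_1=\{\eta<y<1/4\},\qquad U_2=\{y\ge1/4\}.
\]
With $\varepsilon=1/(15n)$ define
\[
Y(t)=\min\{t,\,(1+\varepsilon)(t-\eta)_+\}.
\]
The two expressions in the minimum agree at $t=1/4$. Let $w=Y(y)/y$, with
$w=0$ on $U_0$, and let $\Theta=w\Phi$. Then $0\le w\le1$. Being a Lipschitz
function of $\Phi$, the vector function $\Theta$ belongs to $H^1_0(\Om)$.

\emph{Step 1: localization.} On $U_0$ we have $\Theta=0$ and
$|\nabla\Phi|^2\ge L|\nabla y|^2$. On $U_2$ we have $\Theta=\Phi$. On $U_1$
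write $\Phi=\sqrt L\,y\,\theta$ with $|\theta|=1$. There
\[
|\nabla\Phi|^2=L\bigl(|\nabla y|^2+y^2|\nabla\theta|^2\bigr),\qquad
|\nabla\Theta|^2=L\bigl((1+\varepsilon)^2|\nabla y|^2
+Y(y)^2|\nabla\theta|^2\bigr),
\]
so that
$|\nabla\Phi|^2\ge(1+\varepsilon)^{-2}|\nabla\Theta|^2
\ge(1-2\varepsilon)|\nabla\Theta|^2$.

Let $\widehat\Theta(\xi)=\int e^{-i\xi\cdot x}\Theta\,dx$, and put
\[
I=(2\pi)^{-n}\!\int(1-|\xi|^2)_+|\widehat\Theta|^2\,d\xi,\qquad
T=(2\pi)^{-n}\!\int(|\xi|^2-1)_+|\widehat\Theta|^2\,d\xi.
\]
We have $R(1)=\int(|\Phi|^2-|\nabla\Phi|^2-V|\Phi|^2)$ and
$\int(|\Theta|^2-|\nabla\Theta|^2)=I-T$. Since $y^2\le1/16$ on $U_1$, it
follows that
\begin{equation}\label{eq:step1}
R(1)\le I-T+\frac L{16}|U_1|+2\varepsilon\int_{U_1}|\nabla\Theta|^2
+L\int_{U_0}(y^2-|\nabla y|^2)-L\int Vy^2.
\end{equation}

\emph{Step 2: the term $I$.} Let $F_\xi=we^{-i\xi\cdot x}$. Then
\[
|\widehat\Theta(\xi)|^2=\|PF_\xi\|^2
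=\int\bigl(2\re F_\xi\overline{PF_\xi}-|PF_\xi|^2\bigr)\,dx.
\]
The integrand is at most $0$ on $U_0$, at most $\frac12+|PF_\xi|^2$ on $U_1$,
and at most $1$ on $U_2$. For almost every $x$, Plancherel's theorem gives
\[
(2\pi)^{-n}\int|PF_\xi(x)|^2\,d\xi
=\Bigl\|w\sum_{\lam_j<1}\phi_j(x)\phi_j\Bigr\|^2\le|\Phi(x)|^2=Ly(x)^2.
\]
Integrating against $(2\pi)^{-n}(1-|\xi|^2)_+$, and bounding
$(1-|\xi|^2)_+$ by $1$ in the term containing $|PF_\xi|^2$, we obtain
\begin{equation}\label{eq:step2}
I\le L\Bigl(|U_2|+\frac9{16}|U_1|\Bigr).
\end{equation}

\emph{Step 3: the gradient on $U_1$.} Split $\Theta=\Theta_-+\Theta_+$, where
$\Theta_-$ contains the frequencies with $|\xi|^2\le1+1/p$. The value at $x$
of the $l$-th derivative of the $j$-th component of $\Theta_-$ is
$\scal{\phi_j,wk_{l,x}}$. Here $k_{l,x}\in L^2(\R^n)$ does not depend on $j$,
and its Fourier transform has modulus $|\xi_l|$ on the ball
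$|\xi|^2\le1+1/p$ and vanishes outside it. By Bessel's inequality,
\[
|\nabla\Theta_-(x)|^2\le(2\pi)^{-n}\int_{|\xi|^2\le1+1/p}|\xi|^2\,d\xi
=\frac n2L\Bigl(1+\frac1p\Bigr)^p\le\frac{en}2L.
\]
Outside that ball $|\xi|^2\le(p+1)(|\xi|^2-1)$, so
$\|\nabla\Theta_+\|^2\le(p+1)T$. Therefore
\begin{equation}\label{eq:step3}
\int_{U_1}|\nabla\Theta|^2\le enL|U_1|+(n+4)T.
\end{equation}

\emph{Step 4: conclusion.} Insert \eqref{eq:step2} and \eqref{eq:step3} into
\eqref{eq:step1}. The coefficient of $T$ is $2(n+4)/(15n)-1<0$, and that of
$L|U_1|$ is $5/8+2e/15<1$. Hence
\[
\frac{R(1)}L\le|U_1\cup U_2|+\int_{U_0}y^2-\int_{U_0}|\nabla y|^2-\int Vy^2.
\]
Take $v=\min(1,y/\eta)$. The first two terms add up to at most $\|v\|^2$.
Also $\int_{U_0}|\nabla y|^2=\eta^2\|\nabla v\|^2$ and $y\ge\eta v$. This
proves \eqref{eq:upper}.
\end{proof}

We next bound the spectrum from the other side in terms of the same function.
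The first bound below is a known consequence of the averaged variational
principle, see \cite{La,HaPrSt}. Let $N(\Lambda)=\#\{k:\lam_k\le\Lambda\}$.

\begin{lem}\label{lem:lower}
Let $v\in H^1_0(\Om)$, $0\le v\le1$, and $0<M<\Lambda$. Then
\begin{align}
R(\Lambda)&\ge L\Lambda^p\Bigl(\|v\|^2-\frac p\Lambda\,h[v]\Bigr),
\label{eq:lowR}\\
N(\Lambda)&\ge pLM^{n/2}\Bigl(\|v\|^2-\frac{2n}{\Lambda-M}\,h[v]\Bigr).
\label{eq:lowN}
\end{align}
\end{lem}

\begin{proof}
Put $f_\xi=ve^{i\xi\cdot x}$ and $E=|\xi|^2$. Then
$h[f_\xi]=h[v]+E\|v\|^2$, and for every $k$
\begin{equation}\label{eq:frame}
(2\pi)^{-n}\int|\scal{f_\xi,\phi_k}|^2\,d\xi=\|v\phi_k\|^2\le1.
\end{equation}
Integrating the inequality
$\sum_k(\Lambda-\lam_k)_+|\scal{f_\xi,\phi_k}|^2\ge(\Lambda-E)\|v\|^2-h[v]$
over $E\le\Lambda$ gives \eqref{eq:lowR}.

Let $\phi$ be a finite linear combination of eigenfunctions. An integration
by parts shows that
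\[
\scal{f_\xi,(H-E)\phi}=\int e^{i\xi\cdot x}
\bigl(\nabla v\cdot\nabla\bar\phi+Vv\bar\phi
-i(\xi\cdot\nabla v)\bar\phi\bigr)\,dx.
\]
The modulus of this expression is at most
$(2h[v])^{1/2}(h[\phi]+E\|\phi\|^2)^{1/2}$. Taking the supremum over $\phi$,
we get
\[
\sum_k\frac{(\lam_k-E)^2}{\lam_k+E}\,|\scal{f_\xi,\phi_k}|^2\le2h[v].
\]
For $E<\Lambda<\lam_k$ the fraction is at least $(\Lambda-E)^2/(2\Lambda)$.
Thus
\[
\sum_{\lam_k\le\Lambda}|\scal{f_\xi,\phi_k}|^2
\ge\|v\|^2-\frac{4\Lambda}{(\Lambda-E)^2}\,h[v].
\]
Integrate over $E\le M$ and use \eqref{eq:frame}. Since $n\ge2$,
\[
\frac n2\int_0^M\frac{4\Lambda E^{n/2-1}}{(\Lambda-E)^2}\,dE
\le2nM^{n/2-1}\Lambda\Bigl(\frac1{\Lambda-M}-\frac1\Lambda\Bigr)
=\frac{2nM^{n/2}}{\Lambda-M},
\]
and \eqref{eq:lowN} follows.
\end{proof}

Eliminating $v$ leaves universal estimates.

\begin{cor}\label{cor:alldim}
For all $z>0$, $M>0$ and $\tau\ge\kappa_n$,
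\begin{equation}\label{eq:alldim}
R(\tau z)\ge\tau^pR(z),\qquad
N(M+\kappa_nz)\ge p\,M^{n/2}\,\frac{R(z)}{z^p}.
\end{equation}
\end{cor}

\begin{proof}
Take $v$ from Theorem~\ref{th:upper}. Use \eqref{eq:lowR} with
$\Lambda=\tau z$, noting that $p/\tau\le2n/\kappa_n=\eta^2$. Then use
\eqref{eq:lowN} with $\Lambda=M+\kappa_nz$.
\end{proof}

\section{Examples}

\begin{exmp}\label{ex:dirichlet}
{\bfseries Dirichlet Laplacian and non-negative potentials.}
Let $H=-\Delta+V$ be as in Section~3, and let $G_l$ be multiplication by
$x_l$. Then $x_l\phi_j\in H^1_0(\Om)$, and
$(-\Delta+V-\lam_j)(x_l\phi_j)=-2\partial_l\phi_j\in L^2(\Om)$. So
$x_l\phi_j$ is in the domain of $H$, and $[H,G_l]=-2\partial_l$ on the span
of the eigenfunctions. Conditions \eqref{eq:H12} follow from an integration
by parts and from $\|\nabla\phi_j\|^2\le\lam_j$. Condition \eqref{eq:H3}
follows from
\[
\|\diver(v_1,\dots,v_n)\|^2\le\sum_l\|\nabla v_l\|^2,\qquad
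v_l\in H^1_0(\Om),
\]
which is seen by taking Fourier transforms. No regularity of $\partial\Om$ is
needed.

Corollary~\ref{cor:yang} therefore applies. For $V=0$ it proves
Theorem~\ref{th:intro2}, the range $N\le n$ in \eqref{eq:LPext} being covered
by \eqref{eq:LP}.

Corollaries~\ref{cor:riesz} and~\ref{cor:alldim} prove \eqref{eq:riesz}. To
deduce \eqref{eq:means}, note that
\begin{equation}\label{eq:legendre}
R(z)\ge m(z-\olam_m)\quad\text{for all }z,\qquad
R(\lam_k)=k(\lam_k-\olam_k).
\end{equation}
Put $\tau=(k/m)^{2/n}\ge\tau_n$ and $z=\lam_k/\tau$. Since $m\tau^p=k\tau$,
\[
k(\lam_k-\olam_k)=R(\tau z)\ge m\tau^p(z-\olam_m)=k\lam_k-k\tau\olam_m,
\]
which is \eqref{eq:means}.

For \eqref{eq:indiv}, take $z=(1+2/n)\olam_m$, so that $R(z)\ge mz/p$ by
\eqref{eq:legendre}. With $M=(k/m)^{2/n}z$, the second inequality in
\eqref{eq:alldim} gives $N(M+\kappa_nz)\ge k$. This is \eqref{eq:indiv}.

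Thus \eqref{eq:riesz}--\eqref{eq:Yext} all hold for every bounded $V\ge0$ as
well.
\end{exmp}

\begin{exmp}\label{ex:sharp}
{\bfseries Sharpness.}
Fix $\Om$, and let $k,m\to\infty$ with $k/m\to\theta$. By Weyl's law,
\[
\frac{\olam_k}{\olam_m}\to\theta^{2/n},\qquad
\frac{\lam_k}{\olam_m}\to\Bigl(1+\frac2n\Bigr)\theta^{2/n}.
\]
So \eqref{eq:means} is asymptotically an equality. Letting $\theta\to\infty$
shows that the factor $1+2/n$ in \eqref{eq:indiv} cannot be lowered, whatever
the additive constant. This completes the proof of Theorem~\ref{th:intro1}.

Now let $\Om$ be a union of $m$ disjoint unit discs, and let
$K=j_{1,1}^2/j_{0,1}^2=2.538\dots$ be the ratio of the first two eigenvalues
of a disc. For $\theta=k/m\in[1,3]$,
\[
\frac{\lam_1+\dots+\lam_k}{\lam_1+\dots+\lam_m}=1+K(\theta-1).
\]
This exceeds $\theta^2$ when $1<\theta<K-1$. Hence in the plane the condition
$k\ge3m$ cannot be relaxed beyond $k\ge(K-1)m$.
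\end{exmp}

\begin{exmp}\label{ex:magnetic}
{\bfseries Constant magnetic field.}
Let $H$ be the Dirichlet magnetic Laplacian with unit field in a planar
square, and let $G_l=x_l$. The identity \eqref{eq:trace} and conditions
\eqref{eq:H12} hold, and hence so does \eqref{eq:Y}. As the square expands,
the counting function per unit area tends to that of the Landau levels
$1,3,5,\dots$, each of density $1/(2\pi)$; see, for example, \cite{FrLoWe}.
If $m\sim|\Om|/(2\pi)$ and $k/m\to\theta$, then
\[
\frac{\lam_1+\dots+\lam_k}{\lam_1+\dots+\lam_m}
\to\theta^2+\{\theta\}(1-\{\theta\}),
\]
where $\{\theta\}$ is the fractional part of $\theta$. So \eqref{eq:means}
fails for arbitrarily large values of $k/m$, and condition \eqref{eq:H3}
cannot be omitted from Corollary~\ref{cor:riesz}.
\end{exmp}

\end{document}
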